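# When can generalized cross-validation be trusted after preselection? A corrected criterion for Ridge nowcasts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nowcasts based on Google data are often built by preselecting predictors with t-statistics, fitting a Ridge regression, and tuning it by Generalized Cross Validation (GCV). We show that GCV can then be wrong by a constant factor, even if the number of retained predictors is negligible relative to the sample size $T$. We propose a correction that requires no refitting. In an approximate factor model with Gaussian idiosyncratic errors, the corrected criterion estimates the out-of-sample error at rate $T^{-1/2}$ up to logarithmic factors, and no criterion can beat $T^{-1/2}$. The bound is uniform in both the preselection threshold and the penalty. It needs neither sparsity nor sure screening, and more than $T$ predictors may be retained.

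## 1 Introduction

Alternative data sets give forecasters far more predictors than observations. Ferrara and Simoni (2020), henceforth FS, handle them with *Ridge after Model Selection*. Predictors are first screened by t-statistics, as in Bai and Ng (2008) and Barut, Fan and Verhasselt (2016). A Ridge regression tuned by GCV is then fitted to the $k$ survivors.

Theorems 3.2 and 3.3 of FS establish the out-of-sample (OOS) optimality of this tuning rule. They assume sure screening, a source condition and $k<T$, and they consider a fixed threshold and a shrinking interval of penalties. Their error bound is at best of order $T^{-1/3}+k/T$. It has no term for the cost of selection, because their Assumption 5 requires the selected predictors to behave as if they had been fixed in advance.

We make three contributions. First, we determine the cost of selection for ordinary GCV. With $N$ candidate predictors its order is $k\log(eN/k)/T$, so GCV can fail although $k/T\to0$. Second, we construct a *selection-corrected* criterion, SGCV, by adding one explicit vector to the residuals. Third, in our main result (Theorem 3.3), we prove that SGCV tracks the OOS error at the optimal rate, up to logarithms, uniformly in the threshold and the penalty. Both can therefore be chosen from the data. The theorem allows $k\gg T$ and $\log N$ as large as a small power of $T$.

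Li (1986) proved in-sample optimality of GCV for Ridge. OOS consistency in high dimensions is due to Hastie et al. (2022) and Patil et al. (2021). Misiakiewicz and Saeed (2024) and Stark and Dörnemann (2026) give quantitative versions, and Shinkyu (2026) treats misspecification. In these papers the regressors are not selected using the response. Leeb (2008) allows selection among least squares models whose number is subexponential in $T$. The failure that we exhibit is an instance of the selection bias described by Ambroise and McLachlan (2002).

Our correction builds on two existing ideas. The first is that selection adds a boundary term to Stein's (1981) formula (Tibshirani, 2015). Deledalle, Peyré and Fadili (2013) and Mikkelsen and Hansen (2018) estimate such terms by kernel smoothing, and Tian Harris (2016) uses randomization. These results concern fixed designs. The second idea is to estimate OOS error by the norm of an adjusted residual vector. Bellec (2020) and Bellec and Tan (2024) do this for convex estimators and Lipschitz iterations, whereas preselection is discontinuous. To our knowledge, no earlier result gives a uniform, nearly root-$T$ estimate of the OOS error of Ridge after preselection.

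Section 2 describes the model and the criterion. Section 3 states the results and Section 4 concludes. All proofs are in the Appendix.

## 2 Methodology

### 2.1 The nowcasting model

For $t=1,\dots,T$ we observe a target $Y_t$, official variables $Z_t\in\mathbb R^q$ (including any intercept), and Google variables $x_t\in\mathbb R^N$. Let $F_t$ be a possibly empty vector of latent factors, and set $W_t=(Y_t,Z_t^\top,F_t^\top)^\top\in\mathbb R^d$.

**Assumption 1.** $x_t=\Gamma W_t+u_t$, where the $u_t$ are i.i.d. $\mathcal N(0,\Omega)$ and independent of $(W_t)_{t\le T}$.

We stack observations in $y,Z,X,W,U$. The columns of $X$ and $U$ are $X_j$ and $U_j$, and $\Gamma_j^\top$ is the $j$-th row of $\Gamma$.

**Assumption 2.** $W$ has rank $d$. For some $\ell\ge\max\{2,d,\log(NT)\}$, the eigenvalues of $\Omega$ lie in $[1/\ell,\ell]$, and $\|W\Gamma_j\|^2\le \ell T$ for every $j$.

The process $W_t$ may be non-Gaussian and serially dependent, and the factors may be strong. If $d$, the eigenvalue bounds and the variances of the predictors are fixed, $\ell$ can be taken of order $\log(NT)$.

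Assumption 1 contains the linear model
$$Y_t=\beta_Z^\top Z_t+\beta_*^\top x_t+\varepsilon_t,\qquad x_t=A_1Z_t+A_2F_t+w_t,$$
where $w_t\sim\mathcal N(0,\Psi)$ and $\varepsilon_t\sim\mathcal N(0,\sigma^2)$ are i.i.d., mutually independent, and independent of $(Z,F)$. Indeed, projecting $w_t$ on $\beta_*^\top w_t+\varepsilon_t$ gives $\Omega=(\Psi^{-1}+\beta_*\beta_*^\top/\sigma^2)^{-1}$. The vector $\beta_*$ may be dense. The simulation design of FS has this form.

### 2.2 Step 1: preselection

Let $\tilde y$ be the residual of $y$ on $Z$, normalized to unit length. Let $P$ project onto the orthogonal complement of $(y,Z)$, and set $n=T-q-1$. The t-statistic of $X_j$ in the regression of $y$ on $(Z,X_j)$ is
$$t_j=a_j/\sigma_j,\qquad a_j=\tilde y^\top X_j,\qquad \sigma_j=\|PX_j\|/\sqrt n .$$
We retain $M=\{j:|t_j|>\lambda\}$ and write $k=k(\lambda)=|M|$. The gradient of $t_j$ with respect to $X_j$ is
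$$\nabla t_j=\frac1{\sigma_j}\Big(\tilde y-\frac{t_jPX_j}{n\sigma_j}\Big).$$

### 2.3 Step 2: Ridge regression and the corrected criterion

As in FS, we regress $y$ on $(Z,X_M)$ with Ridge penalty $\eta=T\alpha$. Define
$$Q_0=\eta(ZZ^\top+\eta I)^{-1},\quad Q=\eta(ZZ^\top+X_MX_M^\top+\eta I)^{-1},\quad R=(X_M^\top Q_0X_M+\eta I)^{-1}.$$
The matrix $R$ is the Google block of the Ridge inverse, and we pad it with zeros to size $N\times N$. The Google coefficients are $\hat\beta=RX^\top Q_0y$ and the residuals are $r=Qy$. Ordinary GCV is
$$\mathrm{GCV}(\lambda,\alpha)=T\|r\|^2/(\operatorname{tr}Q)^2 .$$

The correction uses the predictors that only just passed the threshold. With $h=\ell^{-2}$ and $\mathcal P_i$ the Legendre polynomials, let
$$K(u)=\frac{\mathbf 1\{0<u\le h\}}h\sum_{i=0}^{\lceil\ell\rceil}(2i+1)\,\mathcal P_i(1-2u/h).$$
By orthogonality, $\int Kg=g(0)$ for every polynomial $g$ of degree at most $\lceil\ell\rceil$. Moreover $|K|\le(\ell+2)^2/h$. Set
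$$\kappa_j=K(|t_j|-\lambda)\operatorname{sign}(t_j)\nabla t_j,\qquad \zeta=\frac1T\sum_{j\in M}\Big(\frac1{R_{jj}}-\eta\Big)\hat\beta_j\,\kappa_j ,$$
and define
$$\boxed{\ \mathrm{SGCV}(\lambda,\alpha)=\frac{T\,\|r+\zeta\|^2}{(\operatorname{tr}Q)^2}.\ }$$
The criterion uses one fit and the bound $\ell$. It needs no estimate of $\Omega$, $\Gamma$ or the factors.

## 3 Theoretical Properties

Following FS, we measure OOS performance by $\rho^2(\lambda,\alpha)$, the mean squared error in predicting an independent new observation from the same model, conditional on the sample.

### 3.1 Ordinary GCV after preselection

In this subsection $\hat\alpha$ minimizes GCV over $\alpha\in[0,\infty]$, and $\lambda$ is omitted from the notation. The first result does not use Assumptions 1–2. It combines the definition of GCV with a standard bound for post-selection least squares (cf. Belloni and Chernozhukov, 2013).

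**Proposition 3.1.** *Consider a linear model with $N$ regressors in total and coefficient vector $\beta_*$. Given the design, let the errors be independent, centered, uniformly sub-Gaussian and of variance $\sigma^2$. Let $\Sigma$ and $\hat\Sigma$ be the second-moment matrices of the new regressor and of the sample. Let $M$ be any data-dependent set such that, with probability tending to one,*
$$\operatorname{supp}\beta_*\subseteq M,\qquad |M|\le k_0\le\min\{N,T/2\},\qquad \Sigma_M\preceq C\hat\Sigma_M,$$
*for a deterministic $k_0\ge1$ and a constant $C$. Then, with $\mu_T=k_0\log(eN/k_0)/T$,*
$$\rho^2(\hat\alpha)-\sigma^2=O_p(\mu_T),\qquad \rho^2(\hat\alpha)-\mathrm{GCV}(\hat\alpha)=O_p(\mu_T+T^{-1/2}).$$

The next result shows that t-statistic preselection attains this order.

**Proposition 3.2.** *Let $q=0$ and let all entries of $(y,X)$ be independent standard normal. Suppose that $\lambda\to\infty$, that $k_1=N\,\mathbb P(|t_1|>\lambda)\to\infty$, and that $\mu=k_1\lambda^2/T$ is bounded. Then $k/k_1\to1$ in probability, $\mu\sim 2k_1\log(N/k_1)/T$, and*
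$$\rho^2(\hat\alpha)-\inf_\alpha\rho^2(\alpha)=\frac{\mu\,(1+o_p(1))}{(1+\mu)^2},$$
$$\rho^2(\hat\alpha)-\mathrm{GCV}(\hat\alpha)=\frac{\mu(2+\mu)(1+o_p(1))}{(1+\mu)^2}+O_p(T^{-1/2}).$$

For example, take $N=T^2$ and choose $\lambda$ so that $\mu=1$. Then $k/T\to0$, yet GCV reports an error of $1/2$. The true error is $5/4$, and the best attainable error is $1$. The selected Gram matrix has an eigenvalue near $2$ here, so Assumption 5(iv) of FS fails. Their hypothesis therefore excludes a real effect of preselection.

### 3.2 Out-of-sample evaluation of the selection of $\lambda$ and $\alpha$

Let $\Sigma_W\succ0$ be the second-moment matrix of the new draw of $W_t$, and set
$$\epsilon_W=\big\|\Sigma_W^{-1/2}(W^\top W/T)\Sigma_W^{-1/2}-I\big\|,\qquad \hat\sigma_Y^2=\|y\|^2/T .$$
For fixed $d$, we have $\epsilon_W=O_p(T^{-1/2})$ whenever the entries of $W_tW_t^\top$ are stationary with summable autocovariances. Define the tuning region
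$$\mathcal D=\Big\{(\lambda,\alpha)\in[0,\ell^{-8}\sqrt T]\times[e^{-\ell},e^{\ell}]:\ \alpha+\big|k(\lambda)/T-1\big|\ge1/\ell\Big\}.$$
The last condition removes only the corner where $k\approx T$ and $\alpha\approx0$. For $\ell$ of logarithmic order, the range of $\lambda$ contains the fixed thresholds used in practice and the thresholds $c_0T^{1/2-\kappa}$ of FS.

**Theorem 3.3.** *There is an absolute constant $C_0$ with the following property. Suppose that Assumptions 1–2 hold and $T\ge\ell^{C_0}$, and let $\Delta_T=\ell^{C_0}\hat\sigma_Y^2/\sqrt T$. Conditionally on $W$, with probability at least $1-e^{-\ell}$,*
$$\big|\mathrm{SGCV}(\lambda,\alpha)-\rho^2(\lambda,\alpha)\big|\le\Delta_T+\epsilon_W\,\rho^2(\lambda,\alpha)\qquad\text{for all }(\lambda,\alpha)\in\mathcal D .$$

Applying this inequality at a minimizer and at any competitor gives OOS optimality.

**Corollary 3.4.** *On the same event, if $(\hat\lambda,\hat\alpha)$ minimizes SGCV over a possibly data-dependent set $\mathcal D_0\subseteq\mathcal D$, then*
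$$(1-\epsilon_W)\,\rho^2(\hat\lambda,\hat\alpha)\le(1+\epsilon_W)\inf_{\mathcal D_0}\rho^2+2\Delta_T .$$

The theorem also identifies the error of ordinary GCV. Up to the same remainder, $\rho^2-\mathrm{GCV}$ equals the observable quantity $T(2r^\top\zeta+\|\zeta\|^2)/(\operatorname{tr}Q)^2$. The example following Proposition 3.2 satisfies Assumptions 1–2 with high probability, so SGCV repairs that failure.

The rate in Theorem 3.3 cannot be improved beyond logarithmic factors.

**Proposition 3.5.** *Fix $N$, $\lambda$ and $\alpha$. There are two Gaussian models satisfying Assumption 1, with $\Omega=I$ and $\Gamma=0$, such that every statistic differs from $\rho^2(\lambda,\alpha)$ by at least $1/(2\sqrt T)$ with probability at least $1/4$ under one of them.*

## 4 Conclusions

Ordinary GCV is reliable after preselection when $k\log(eN/k)=o(T)$, under the conditions of Proposition 3.1, and it can fail otherwise. SGCV removes this restriction, attains the optimal estimation rate up to logarithms, and selects the threshold as well as the penalty.

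Some limitations remain. Theorem 3.3 assumes Gaussian, serially independent idiosyncratic errors, so its hypotheses and those of FS are not nested. Serial dependence is known to invalidate GCV even without selection (Atanasov, Zavatone-Veth and Pehlevan, 2024). We have not shown that the regret bound of Corollary 3.4 is sharp. Finally, $C_0$ and the kernel were not optimized, and we make no claim about performance in very short samples.

## Appendix A. Proof of Theorem 3.3

The proof compares the fit with the fits obtained by deleting one predictor. This produces a finite family of error terms, and each is bounded by roughly the square root of the largest one. We use the exchangeable-pairs method of Chatterjee (2007) and a self-improving argument of the kind used for random matrix local laws (Knowles and Yin, 2017).

### A.1 Conventions

Condition on $W$. By homogeneity we may assume $\|y\|^2=T$. The letter $C$ denotes absolute constants that do not depend on $C_0$, which is chosen last. Since $\ell\ge\log T\ge C_0\log2$, we may assume that $\ell$ exceeds any absolute constant and that $T$ exceeds any fixed power of $\ell$. Until the end of Section A.6, fix a deterministic $(\lambda,\alpha)\in[0,\ell^{-8}\sqrt T]\times[e^{-\ell},e^\ell]$.

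An event is *overwhelming* if its probability is at least $1-e^{-\ell^3/C}$. An intersection of $e^{C\ell^2}$ such events is overwhelming. We write $A\prec B$, or $A=O_\prec(B)$, if $|A|\le\ell^CB$ on an overwhelming event, uniformly in all indices.

Besides Gaussian concentration and the Hanson–Wright inequality, we use two published results.

- **(DS)** The singular values of an $n_1\times n_2$ standard Gaussian matrix, $n_1\ge n_2$, lie within $\sqrt{n_2}+u$ of $\sqrt{n_1}$ with probability at least $1-2e^{-u^2/2}$ (Davidson and Szarek, 2001).
- **(RV)** If a random vector has independent coordinates with densities bounded by $L$, its orthogonal projection on a fixed $D$-dimensional subspace has density at most $(CL)^D$ (Rudelson and Vershynin, 2015).

Let $\gamma_j=W\Gamma_j$, and let $P_W$ project onto the column space of $W$. Concentration, (DS) and a union bound give
$$\|X_j\|\prec\sqrt T,\qquad \sigma_j^{\pm1}\prec1,\qquad \|\kappa_j\|\prec1,\qquad \|U_J\|\prec\sqrt{T+|J|}\quad\text{for all sets }J.\tag{1}$$

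Let $\mathbb E_j$ denote expectation given all columns other than $X_j$. Let $\xi_j$ be the $j$-th column of $U\Omega^{-1}$, and put $v_j=1/(\Omega^{-1})_{jj}\in[1/\ell,\ell]$. Then $X_j=\bar X_j+v_j\xi_j$ with $\bar X_j=\mathbb E_jX_j$, and $\xi_j\sim\mathcal N(0,I/v_j)$ is independent of the other columns. On an overwhelming event, $\|\bar X_j\|\le3\sqrt{\ell T}$.

Let $X_j^\circ=\bar X_j+v_j\xi_j^\circ$, where the $\xi^\circ_j\sim\mathcal N(0,I/v_j)$ are independent of each other and of $X$. Let $M^\circ$ be the set selected from the matrix $X^\circ$. The noise matrix of $X^\circ$ has i.i.d. Gaussian rows, with the same variances as $u_t$ and covariance of norm at most $\ell^C$. Hence (1) also holds for $X^\circ$.

A superscript $[j]$ means that $X_j$ alone is replaced by $X_j^\circ$. The pair $(X,X^{[j]})$ is exchangeable, so every $\prec$ bound holds simultaneously for all $X^{[j]}$.

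### A.2 The selected design

Put $\delta=\ell^{-5}$, $\bar\sigma_j=\mathbb E\sigma_j$, $\pi_j=\mathbb P(|a_j|>\lambda\bar\sigma_j)$, $\bar k=\sum_j\pi_j$ and $m=T+\bar k+\eta$. On an overwhelming event $|\sigma_j-\bar\sigma_j|\le\ell^2/\sqrt n$ for all $j$, and therefore
$$M^-\subseteq M\subseteq M^+,\qquad M^\pm=\{j:|a_j|>\lambda\bar\sigma_j\mp\delta\}.$$
The sets $M^\pm$ depend only on $a=X^\top\tilde y$, which is independent of $(I-\tilde y\tilde y^\top)U$.

**Lemma A.1.** *For fixed weights $w_j\in[0,1]$ and $J\in\{M^-,M,M^+,M^\circ\}$, on an overwhelming event,*
$$\Big|\sum_{j\in J}w_j-\sum_jw_j\pi_j\Big|\le\ell^{-3}\sum_jw_j\pi_j+\ell^C.\tag2$$
*Consequently $|M|,|M^\circ|\prec m$, and simultaneously for all $f\in\mathbb R^T$,*
$$\|(X^\circ_{M^\circ})^\top f\|\prec\|X_M^\top f\|+\sqrt m\,\|f\|.\tag3$$

*Proof.* The normal hazard rate at $z$ is at most $1+\max(z,0)$. Hence moving the threshold $\lambda\bar\sigma_j$ by $2\delta$ changes $\pi_j$ by at most $C\ell^{-7/2}\pi_j+e^{-\ell^2/3}$.

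Bound the indicators of $M^\pm$ above and below by squares $\phi_j(a_j)^2$, where $\phi_j$ is $[0,1]$-valued, is $\delta^{-1}$-Lipschitz, and changes only within $2\delta$ of the threshold. The function $(\sum_jw_j\phi_j(a_j)^2)^{1/2}$ is $\delta^{-1}$-Lipschitz in $a$. On an overwhelming event it is thus within $\ell^C$ of its root mean square. Squaring gives (2) for $M^\pm$, and hence for $M$. The same argument applies to $X^\circ$.

Now take $w_j=(\gamma_j^\top g)^2/(\ell T)$, with $g$ in an $e^{-2\ell}$-net of the unit sphere of the column space of $W$. The net has at most $e^{3\ell^2}$ points. By (2), for all $f$,
$$\sum_{j\in M^\circ}(\gamma_j^\top f)^2\prec\sum_{j\in M}(\gamma_j^\top f)^2+T\|f\|^2 .$$
The bounds (1) on the two noise matrices then give (3). ∎

From now on suppose that
$$\alpha+|\bar k/T-1|\ge1/(2\ell).\tag4$$
Set $\nu=1$ if $\bar k\le T$, and $\nu=\eta/m$ otherwise. Set $s=\nu m$, so that $\eta\le s$ and $\nu T\le s$. A superscript $(j)$ denotes a quantity computed with $M\setminus\{j\}$ in place of $M$.

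**Lemma A.2.** *For $M$, and for every set obtained from it by deleting at most two elements,*
$$\|R\|\prec1/s,\qquad\|Q\|\prec\nu,\qquad\|Q_0XR\|\prec m^{-1/2}.$$
*For $M$ itself, $\nu T\prec\operatorname{tr}Q$. Moreover $1/R_{ii}\prec s$ and $1/R^{(j)}_{ii}\prec s$ for distinct $i,j\in M$.*

*Proof.* **Case $\bar k\le T$.** Clearly $\|Q\|\le1$ and $\|Q_0XR\|^2\le\|R\|$. If $\alpha\ge1/(4\ell)$, then $m\prec\eta$, and $\|R\|\le1/\eta$ suffices. Otherwise (2) and (4) give $|M^+|\le T(1-1/(5\ell))$. Conditionally on $a$, (DS) shows that the smallest singular value of $(I-P_W)U_{M^+}$ is at least $\sqrt T/\ell^2$. Since $Q_0\succeq I-P_W$, we get $\|R\|\prec1/m$, also after deletions.

**Case $\bar k>T$.** Here $\|R\|\le1/\eta=1/s$. Also $Q_0X_MR=QX_M/\eta$, so $\|Q_0XR\|^2\le\|Q\|/\eta$. It remains to show $\|Q\|\prec\eta/m$. This is immediate if $\eta\ge\bar k/\ell^2$. Otherwise (4) gives $\bar k\ge T(1+1/(3\ell))$. It then suffices to prove $\sqrt{\bar k}\prec\|X_J^\top\phi\|$ for all unit vectors $\phi$, where $J$ is $M^-$ with two fixed indices removed.

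Write $\phi=\phi_1\tilde y+\phi_\perp$ with $\phi_\perp\perp\tilde y$, and let $\Gamma_J$ collect the rows of $\Gamma$ in $J$. Then
$$X_J^\top\phi=\phi_1a_J+\Gamma_JW^\top\phi_\perp+U_J^\top\phi_\perp .$$
Project off $a_J$ and the columns of $\Gamma_J$, which removes at most $d+1$ dimensions. Conditionally on $a$, (DS) and (2) give
$$\sqrt{\bar k}\,\|\phi_\perp\|\prec\|X_J^\top\phi\| .$$
Projecting off only the columns of $\Gamma_J$, and using $\|U_J\|\prec\sqrt{\bar k}$, then gives
$$|\phi_1|\operatorname{dist}(a_J,\operatorname{col}\Gamma_J)\prec\|X_J^\top\phi\| .$$

To bound this distance, write $a=a^0+\ell^{-1/2}g$, with $g$ standard Gaussian and independent of $a^0$. Given $(a^0,M^-)$, the $g_j$ with $j\in J$ are independent normals, each conditioned on a union of two half-lines. If that union is at distance $z_j$ from zero, the hazard bound shows that the conditional density is at most $1+z_j$. On an overwhelming event $z_j\le|g_j|\le\ell^2$ for all $j\in J$. The numbers $z_j$ are determined by the conditioning, and when $z_j\le\ell^2$ the conditional density of $a_j$ is at most $\ell^3$.

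By (RV), the distance is then below $\ell^{-4}\sqrt D$ with conditional probability at most $e^{-D}$, where $D\ge|J|-d\ge\bar k/2$ is the codimension of $\operatorname{col}\Gamma_J$. Hence $\sqrt{\bar k}\,|\phi_1|\prec\|X_J^\top\phi\|$, as required.

**Remaining claims.** If $\bar k\le T$ and $\alpha<1/(4\ell)$, use $\operatorname{tr}Q\ge T-k-q$. In all other cases $\nu\prec\eta/m$, and every unit $\phi$ orthogonal to $W$ satisfies $\phi^\top Q\phi\ge\eta/(\eta+\|U_M\|^2)$. Either way $\nu T\prec\operatorname{tr}Q$. Finally,
$$1/R_{ii}=\eta+X_i^\top Q^{(i)}X_i\prec\eta+\nu T\le2s,$$
and the same argument applies after deleting $j$. ∎

### A.3 Deleting or resampling one predictor

Let $B=sR$. For $c\in\{0,\dots,N\}$, define coefficient and residual vectors by
$$b_0=-\hat\beta,\quad f_0=r,\qquad b_i=Be_i,\quad f_i=Q_0Xb_i\quad(1\le i\le N).$$
Write $b_{cj}$ for the $j$-th coordinate of $b_c$. It vanishes for $j\notin M$. For $j\in M$, block inversion gives
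$$R-R^{(j)}=\frac{Re_je_j^\top R}{R_{jj}},\qquad Re_j=R_{jj}\big(e_j-R^{(j)}X^\top Q_0X_j\big).\tag5$$
It follows that
$$(b_c,f_c)-(b_c^{(j)},f_c^{(j)})=\frac{b_{cj}}{b_{jj}}(b_j,f_j),\qquad \frac{f_j}{b_{jj}}=Q^{(j)}X_j,\qquad b_{cj}=-R_{jj}X_j^\top f_c^{(j)}\quad(j\ne c).\tag6$$
For $j\in M$ put $\tau_j=(\Omega R)_{jj}$ and $\theta_j=\tau_j/R_{jj}$. Put $\tau=\sum_{j\in M}\tau_j=\operatorname{tr}(\Omega R)$. Lemma A.2 yields
$$b_{jj}^{\pm1},\ \theta_j,\ \|b_c\|\prec1,\qquad \tau_j\prec\frac1s,\qquad\tau\prec\frac1\nu,\qquad\|f_c\|\prec\nu\sqrt T,\qquad\sum_{j\ne c}b_{cj}^2\prec\frac Tm .\tag7$$
In particular $\sum_{j\ne c}|b_{cj}|\prec\sqrt T$. Let $\Pi_{ij}=B_{ij}^2+(\Omega B)_{ij}^2$. For distinct $i,j\in M$, identity (5) gives
$$\operatorname{tr}Q^{(j)}-\operatorname{tr}Q\prec\frac{\nu T}m,\qquad \tau-\tau^{(j)}\prec\frac1s,\qquad\theta_i-\theta_i^{(j)}\prec\Pi_{ij}.\tag8$$
For the first bound, the difference equals $R_{jj}\|Q^{(j)}X_j\|^2$. For the last, write $\theta_i=(\Omega B)_{ii}/B_{ii}$. Deletion changes the numerator by $(\Omega B)_{ij}B_{ji}/B_{jj}$ and the denominator by $B_{ij}^2/B_{jj}$.

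**Lemma A.3.** *For every $c$, $\sum_j(b_{cj}^{[j]})^2\prec1$. The matrices $(\Pi_{ij})$ and $(\Pi_{ij}^{[j]})$ have operator norm $\prec1$, and their row and column sums are $\prec1$.*

*Proof.* Fix $g\in\mathbb R^N$ and put $f=Q_0XRg$. By (5) and (6),
$$(B^{[j]}g)_j=\mathbf 1\{j\in M^\circ\}\,B_{jj}^{[j]}\Big(g_j-X_j^{\circ\top}f+(Rg)_j\,X_j^{\circ\top}Q^{(j)}X_j\Big).$$
Here $B_{jj}^{[j]}\prec1$ and $X_j^{\circ\top}Q^{(j)}X_j\prec s$. Also $X_M^\top f$ is the restriction of $(I-\eta R)g$ to $M$, and $\sqrt m\|f\|\prec\|g\|$. By (3),
$$\sum_j(B^{[j]}g)_j^2\prec\|g\|^2.\tag9$$
Taking $g=e_c$ proves the first claim for $c\geq1$. For $c=0$, use
$$\hat\beta_j^{[j]}=\mathbf 1\{j\in M^\circ\}\,R_{jj}^{[j]}\,X_j^{\circ\top}\big(r+\hat\beta_jQ^{(j)}X_j\big),$$
together with (3), $X_M^\top r=\eta\hat\beta_M$ and $\sqrt m\|r\|\prec s$.

The row and column sums of $\Pi$, and the column sums of $(\Pi^{[j]}_{ij})$, are $\prec1$ because $\|B\|,\|B^{[j]}\|\prec1$. For the row sums of $(\Pi^{[j]}_{ij})$, apply (9) with $g=e_i$ and $g=\Omega e_i$. Schur's test bounds the operator norms. ∎

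### A.4 The boundary term

**Lemma A.4.** *Let $f,\psi\in\mathbb R^T$ be functions of the columns other than $X_j$, and let*
$$L_j=\mathbf 1\{j\in M\}\big[(X_j^\top f)(\xi_j-\kappa_j)^\top\psi-f^\top\psi\big].$$
*If $\|\bar X_j\|\le3\sqrt{\ell T}$, then $|\mathbb E_jL_j|\le\ell^{-\ell/2}\|f\|\|\psi\|$.*

*Proof.* We treat the event $\{t_j>\lambda\}$. The other tail follows on replacing $\tilde y$ by $-\tilde y$.

Write $X_j=a_j\tilde y+X_j^\perp$. Both $\sigma_j$ and its gradient depend only on $X_j^\perp$, and $\|\nabla\sigma_j\|=n^{-1/2}$. Let $\varphi$ be the conditional density of $a_j$, which is normal with variance $v_j$. Define
$$G(u)=\mathbb E_j\Big[\varphi(\sigma_ju)\,\big((\sigma_ju\,\tilde y+X_j^\perp)^\top f\big)\,\big((\tilde y-u\nabla\sigma_j)^\top\psi\big)\Big].$$
For bounded, compactly supported $H$, the substitution $a_j=\sigma_ju$ gives
$$\mathbb E_j\big[H(t_j)(X_j^\top f)(\nabla t_j^\top\psi)\big]=\int HG .$$
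Apply Stein's identity with smooth approximations of $\mathbf 1\{t_j>\lambda\}$. Since $G$ is continuous, the limit is
$$\mathbb E_j\Big[\mathbf 1\{t_j>\lambda\}\big((X_j^\top f)\,\xi_j^\top\psi-f^\top\psi\big)\Big]=G(\lambda).$$
This tail therefore contributes $G(\lambda)-\int_0^hK(u)G(\lambda+u)\,du$ to $\mathbb E_jL_j$.

Let $i=\lceil\ell\rceil-1$, and expand $\varphi(\sigma_j(\lambda+u))$ in $u$ to degree $i-1$. The other factors in $G$ form a quadratic in $u$, so $K$ reproduces the polynomial part exactly. Fourier inversion gives $|\varphi^{(i)}|\le i!\,\ell^{(i+1)/2}$. Hence the Taylor remainder is at most $\sqrt\ell\,(\sigma_jh\sqrt\ell)^i$ on $[0,h]$.

The conditional $L^p$ norms of $\sigma_j$ and $\|X_j\|/\sqrt T$ are at most $C\sqrt\ell$ for $p\le T$. As $h=\ell^{-2}$, the contribution is at most $T^C(C/\ell)^i\|f\|\|\psi\|$. Since $T\le e^\ell$ and $\ell$ is large, the claim follows. ∎

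### A.5 A self-improving bound

Define
$$z_c=Ub_c+\tau f_c-\sum_{j\in M}\theta_jb_{cj}\kappa_j .$$
A *test pair* $(\psi,\chi)$ is either $(\phi,0)$, with $\phi$ in a fixed orthonormal basis of the column space of $W$, or $(f_{c'},b_{c'})/(\nu\sqrt T)$ for some $c'$. A *target pair* $(z,b)$ is either $(z_c,b_c)$ or $(U_i,e_i)$. To each combination attach the error
$$S=\psi^\top z-(\operatorname{tr}Q)\,\chi^\top\Omega b .$$
There are at most $e^{3\ell}$ errors. Let $\Lambda$ be their largest absolute value.

**Proposition A.5.** $\mathbb P(\Lambda>\ell^C)\le\ell^{-2\ell}$.

*Proof.* Fix an error $S$ and put $\omega_j=\nu\sqrt T|\chi_j|$. By (6) and (7),
$$\|\psi\|,\ \|\omega\|\prec1,\qquad \psi-\psi^{(j)}=\chi_jQ^{(j)}X_j,\qquad\|\psi-\psi^{(j)}\|\prec\omega_j .$$
The vectors $\psi^{(j)},b_c^{(j)},f_c^{(j)}$ and the matrix $Q^{(j)}$ do not depend on $X_j$, because each selection decision involves only its own column.

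**Step 1.** We construct variables $D_j$ such that
$$\mathbb E_jD_j=0,\qquad S-\sum_jD_j\prec1,\qquad\sum_j\big(D_j^2+(D_j^{[j]})^2\big)\prec1.\tag{10}$$

Conditional Gaussian concentration, Hanson–Wright and (8) give
$$\xi_j^\top\psi^{(j)}\prec1,\qquad \xi_j^\top Q^{(j)}X_j=\operatorname{tr}Q+O_\prec(\nu\sqrt T).$$
Thus $\xi_j^\top\psi-\chi_j\operatorname{tr}Q=\xi_j^\top\psi^{(j)}+O_\prec(\omega_j)$. Since $Ub=\sum_j(\Omega b)_j\xi_j$, Cauchy–Schwarz yields
$$\psi^\top Ub-(\operatorname{tr}Q)\chi^\top\Omega b=\sum_j(\Omega b)_j\,\xi_j^\top\psi^{(j)}+O_\prec(1).\tag{11}$$
For the target $(U_i,e_i)$, take $D_j=\mathbf 1\{j\ne i\}\,\Omega_{ji}\,\xi_j^\top\psi^{(j)}$. Then (10) holds.

For the target $(z_c,b_c)$, identity (6) gives $(\Omega b_c)_j=(\Omega b_c^{(j)})_j+\theta_jb_{cj}$. Put $D_j^1=(\Omega b_c^{(j)})_j\,\xi_j^\top\psi^{(j)}$. By (11),
$$S=\sum_jD_j^1+\sum_{j\in M}\Big[\theta_jb_{cj}\big(\xi_j^\top\psi^{(j)}-\kappa_j^\top\psi\big)+\tau_j\,\psi^\top f_c\Big]+O_\prec(1).$$
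In the bracket, replace $\psi$ and $f_c$ by $\psi^{(j)}$ and $f_c^{(j)}$. The total change is
$$\prec\sum_{j\in M}\Big[|b_{cj}|\,\omega_j+\frac{\sqrt T}m\big(\omega_j+|b_{cj}|\big)\Big]\prec1 .$$
The term $j=c$ is $\prec1$. By (6), every other term now equals $-\tau_jL_j$, where $L_j$ is as in Lemma A.4 with the vectors $f_c^{(j)}$ and $\psi^{(j)}$. For $j\ne c$,
$$|L_j|/s\prec|b_{cj}|+\mathbf 1\{j\in M\}\sqrt T/m,\qquad\text{so}\qquad\sum_{j\ne c}|L_j|\prec s\sqrt T .\tag{12}$$

Next we replace $\tau_j$ by a quantity that does not depend on $X_j$. For $j\in M$, (5) gives
$$\tau_j=\frac{\Omega_{jj}-e_j^\top\Omega R^{(j)}X^\top Q_0X_j}{\eta+X_j^\top Q^{(j)}X_j}.$$
For every $j$, let $\bar\tau_j$ be the ratio of the $\mathbb E_j$-means of this numerator and denominator. The numerator is $\prec1$ and deviates from its mean by $\prec m^{-1/2}$. The denominator deviates from its mean by $\prec\nu\sqrt T\le s/\sqrt T$, and for $j\in M$ it is at least $s/\ell^C$. Hence, for $j\in M$,
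$$\bar\tau_j\prec1/s,\qquad\tau_j-\bar\tau_j\prec1/(s\sqrt T).$$
By (12), the replacement costs $O_\prec(1)$.

For all $j$ we have $\bar\tau_j\prec1/\eta\le e^\ell$. Lemma A.4 therefore gives $\sum_j|\bar\tau_j\mathbb E_jL_j|\prec1$. Take
$$D_j=D_j^1-\mathbf 1\{j\ne c\}\,\bar\tau_j(L_j-\mathbb E_jL_j).$$
The first two claims in (10) follow. For the third, both $D_j^1$ and its resampled version are $\prec|(\Omega b_c)_j|+|b_{cj}|$. The remaining terms are square-summable by (12), applied to $X$ and to each $X^{[j]}$, together with Lemma A.3 and $|M|,|M^\circ|\prec m$.

**Step 2.** Let $\Lambda^*=\max\{\Lambda,\max_j\Lambda^{[j]}\}$. We show that
$$\sum_j(S-S^{[j]})^2\prec(1+\Lambda^*)^2.\tag{13}$$
When the target is $(U_i,e_i)$, the index $j=i$ is omitted from the sum. This is harmless because $D_i=0$.

For the indices retained, $S^{(j)}$ does not depend on $X_j$, and it equals $S$ if $j\notin M$. Let $j\in M$. By (6), deletion changes the test pair by a multiple of another test pair, with coefficient $\prec\omega_j$. It leaves $(U_i,e_i)$ unchanged. It changes $(z_c,b_c)$ to
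$$(z_c,b_c)-\frac{b_{cj}}{b_{jj}}(z_j,b_j)+(\Delta_j,0),$$
where
$$\Delta_j=(\tau^{(j)}-\tau)f_c^{(j)}-\sum_{i\in M\setminus\{j\}}(\theta_i^{(j)}-\theta_i)\,b_{ci}^{(j)}\kappa_i .$$
For fixed $\operatorname{tr}Q$, the error is bilinear in the two pairs, so the multiples of other pairs produce other errors of the family. Using (7) and (8) for the remaining changes,
$$S-S^{(j)}\prec(\omega_j+|b_{cj}|)\,\Lambda+\mathbf 1\{j\in M\}\frac{\sqrt T}m+\sum_i\Pi_{ij}|b_{ci}^{(j)}|.\tag{14}$$
For the target $(U_i,e_i)$, the terms involving $b_c$ are absent.

The same inequality for $X^{[j]}$ bounds $S^{[j]}-S^{(j)}$, with the same vector $b_c^{(j)}$. Since $|b_{ci}^{(j)}|\prec|b_{ci}|+|b_{cj}|$, Lemma A.3 shows that both bounds have $\ell_2$ norm $\prec1+\Lambda^*$ as functions of $j$. This proves (13).

**Step 3.** Let $p=2\lceil\ell\rceil$. By exchangeability and $\mathbb E_jD_j=0$,
$$\mathbb E[D_jS^{p-1}]=\tfrac12\,\mathbb E\Big[(D_j-D_j^{[j]})\big(S^{p-1}-(S^{[j]})^{p-1}\big)\Big]\le p\,\mathbb E\Big[|D_j-D_j^{[j]}|\,|S-S^{[j]}|\,S^{p-2}\Big].$$
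Let $V=\sum_j|D_j-D_j^{[j]}|\,|S-S^{[j]}|$. By (10) and (13), $V\prec1+\Lambda^*$. Hölder's inequality gives
$$\|S\|_p^2\le\|S\|_p\,\Big\|S-\sum_jD_j\Big\|_p+p\,\|V\|_{p/2}.\tag{15}$$

The complements of overwhelming events contribute negligibly to these norms. Indeed, since $e^{-\ell}\le\eta\le e^{2\ell}$, each variable involved is bounded by $e^{C\ell}(1+\|X\|+\max_j\sigma_j^{-1})^C$, or by resampled versions or conditional means of such terms. Its $L^{2p}$ norm is therefore at most $e^{C\ell}$, and $e^{C\ell}e^{-\ell^3/(2pC)}\le1$.

Let $\Theta<\infty$ be the largest $L^p$ norm of an error. The variable $\Lambda^*$ is a maximum of at most $e^{5\ell}$ variables distributed as errors, so $\|\Lambda^*\|_p\le C\Theta$. Now (15) gives $\Theta^2\le\ell^C(1+\Theta)$. Hence $\|\Lambda\|_p\le\ell^C$, and Markov's inequality completes the proof. ∎

### A.6 The bound at a fixed tuning pair

Work on the event $\Lambda\le\ell^C$. For $j\in M$, put $\hat\theta_j=(1/R_{jj}-\eta)/\operatorname{tr}Q$.

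The error with test index $j$ and target $(U_j,e_j)$ gives
$$f_j^\top U_j-b_{jj}\theta_j\operatorname{tr}Q\prec\nu\sqrt T .$$
By (6), $f_j^\top X_j=b_{jj}\hat\theta_j\operatorname{tr}Q$. Therefore
$$\hat\theta_j-\theta_j\prec T^{-1/2}+\frac{\|P_Wf_j\|}{\nu\sqrt T}.$$
Since $\sum_j\|P_Wf_j\|^2\le d\,\|Q_0XB\|^2\prec\nu^2m$, we obtain
$$\sum_{j\in M}(\hat\theta_j-\theta_j)^2\prec m/T.\tag{16}$$

Let $A=Q_0^{1/2}XRX^\top Q_0^{1/2}$, so that $0\preceq A\preceq I$. Then
$$\sum_{j\in M}\hat\theta_jR_{jj}=\frac{\operatorname{tr}A}{\operatorname{tr}Q},\qquad T-\operatorname{tr}Q-\operatorname{tr}A=\operatorname{tr}\big[(I-Q_0)(I-A)\big]\in[0,q].$$
As $\tau=\sum_j\theta_jR_{jj}$, (16) yields
$$1+\tau-T/\operatorname{tr}Q\prec1/(\nu\sqrt T).\tag{17}$$

Put $g=r+U\hat\beta$ and $v=\sum_{j\in M}\theta_j\hat\beta_j\kappa_j$. Then $g+z_0=(1+\tau)r+v$. By (7), (16) and (17),
$$\Big\|\frac{T(r+\zeta)}{\operatorname{tr}Q}-(g+z_0)\Big\|\prec1,\qquad \|g\|,\ \|v\|,\ \|z_0\|\prec\sqrt T.\tag{18}$$

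The vector $g$ lies in the column space of $W$. Writing $g=W\vartheta$, the prediction error for a new draw $(W_0,u_0)$ is $\vartheta^\top W_0-\hat\beta^\top u_0$. Hence $\rho^2=\vartheta^\top\Sigma_W\vartheta+\hat\beta^\top\Omega\hat\beta$, and
$$\tilde\rho^2:=\|g\|^2/T+\hat\beta^\top\Omega\hat\beta\qquad\text{satisfies}\qquad|\tilde\rho^2-\rho^2|\le\epsilon_W\rho^2 .\tag{19}$$

Now expand
$$\|g+z_0\|^2=\|g\|^2+g^\top z_0+v^\top z_0+(1+\tau)\,r^\top z_0,$$
and bound the last three terms.

- The errors with test pairs $(\phi,0)$ give $\|P_Wz_0\|\prec1$. So $g^\top z_0\prec\sqrt T$.
- By the formula for $\nabla t_j$, the vector $(I-P_W)\kappa_j$ is $(I-P_W)U_j$ times a scalar that is $\prec T^{-1/2}$. Thus $\|(I-P_W)v\|\prec\|U_M\|\,\|\hat\beta\|/\sqrt T\prec1$. Together with the previous bound, this gives $v^\top z_0\prec\sqrt T$.
- The error with $c=c'=0$ gives $r^\top z_0=(\operatorname{tr}Q)\hat\beta^\top\Omega\hat\beta+O_\prec(\nu\sqrt T)$. By (17), $(1+\tau)r^\top z_0=T\hat\beta^\top\Omega\hat\beta+O_\prec(\sqrt T)$.

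Combining these with (18), we have shown the following. At every deterministic pair satisfying (4), with probability at least $1-2\ell^{-2\ell}$,
$$|\mathrm{SGCV}-\tilde\rho^2|\le\ell^C/\sqrt T.\tag{20}$$

### A.7 Uniformity

Take a grid of mesh $\varepsilon=e^{-C_1\ell}$ in $[0,\ell^{-8}\sqrt T]\times[e^{-\ell},e^\ell]$, where $C_1$ is a large absolute constant. It has $e^{C\ell}$ points. Outside an event of probability $e^{-2\ell}$, (2) with unit weights holds at every grid point, and (20) holds at every grid point satisfying (4).

As $\lambda$ varies, the set $M$ and the kernel window $\{j:0<|t_j|-\lambda\le h\}$ change only at the points $|t_j|$ and $|t_j|-h$. Given the other columns, $t_j$ has density at most $\sqrt\ell\,\mathbb E_j\sigma_j$. So, outside a further event of probability $e^{-2\ell}$, these $2N$ points and the two ends of the range of $\lambda$ are pairwise more than $2\varepsilon$ apart.

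Every $(\lambda,\alpha)\in\mathcal D$ is then within $3\varepsilon$ of a grid point with the same selected set and window. That grid point satisfies (4), by (2) and the definition of $\mathcal D$.

For a fixed selected set and window, the first derivatives of SGCV and $\tilde\rho^2$ in $(\lambda,\alpha)$ are at most $e^{C\ell}$, with $C$ independent of $C_1$. This follows from their formulas, (1), the bounds on $\eta$, and $\operatorname{tr}Q\ge(T-q)\eta/(\eta+\|X\|^2)$. For $C_1$ large, (20) therefore extends to all of $\mathcal D$. Using (19) and undoing the normalization of $y$ proves Theorem 3.3. ∎

## Appendix B. Proofs of the propositions

**Proof of Proposition 3.1.** Let $X$ denote the full design, $P_M$ the projection on its selected columns, and $\mathrm{RSS}(\alpha)$ the residual sum of squares. Hanson–Wright and a union bound over sets of size at most $k_0$ give
$$\|X(\hat\beta(0)-\beta_*)\|^2=\|P_M\varepsilon\|^2=O_p(T\mu_T).$$
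By the definition of $\hat\alpha$,
$$\mathrm{RSS}(0)\le\mathrm{RSS}(\hat\alpha)\le T\,\mathrm{GCV}(\hat\alpha)\le\mathrm{RSS}(0)/(1-k_0/T)^2 .$$
Thus $\|X(\hat\beta(\hat\alpha)-\hat\beta(0))\|^2=\mathrm{RSS}(\hat\alpha)-\mathrm{RSS}(0)=O_p(k_0)$. The condition $\Sigma_M\preceq C\hat\Sigma_M$ now gives the first claim. The second follows from the same display and from
$$\mathrm{RSS}(0)=\|\varepsilon\|^2-\|P_M\varepsilon\|^2,\qquad\|\varepsilon\|^2/T=\sigma^2+O_p(T^{-1/2}).\qquad∎$$

**Proof of Proposition 3.2.** The $t_j$ are i.i.d. Student variables with $T-1$ degrees of freedom. The hypotheses imply $\lambda^2=o(T)$ and $k_1=o(T)$. The Student density then gives
$$\log(N/k_1)\sim\lambda^2/2,\qquad\mathbb E\big[t_1^2\,\big|\,|t_1|>\lambda\big]\sim\lambda^2 .$$
In particular $\log N=o(T)$, so $\max_j|\sigma_j-1|=o_p(1)$. Also $k/k_1\to1$ in probability, and $\|a_M\|^2/T=\mu(1+o_p(1))$.

The directions of the vectors $PX_j$ are uniform and independent of all the $(a_j,\sigma_j)$. By (DS), the matrix $V=PX_M$ satisfies $\|V^\top V/T-I\|=o_p(1)$. With $v=(V^\top V+T\alpha I)^{-1}a_M$, the Sherman–Morrison formula gives
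$$\hat\beta_M=\frac{\|y\|\,v}{1+a_M^\top v},\qquad\mathrm{RSS}=\|y\|^2\,\frac{1+\|Vv\|^2}{(1+a_M^\top v)^2}.$$
Put $w=1/(1+\alpha)$. We have $\rho^2=1+\|\hat\beta\|^2$ and $1-\operatorname{tr}Q/T\le k/T=o_p(\mu)$. Uniformly in $\alpha$, it follows that
$$\rho^2=1+\frac{\mu w^2}{(1+\mu w)^2}+o_p(\mu),\qquad\frac{\mathrm{GCV}}{\hat\sigma_Y^2}=\frac1{1+\mu}+\frac{\mu(1-w)^2}{(1+\mu)(1+\mu w)^2}+o_p(\mu).$$
The GCV minimizer therefore has $w\to1$ in probability, whereas $\inf_\alpha\rho^2=1$. Since $\hat\sigma_Y^2=1+O_p(T^{-1/2})$, both claims follow. ∎

**Proof of Proposition 3.5.** Take $q=0$, and let $Y_t$ be i.i.d. $\mathcal N(0,\sigma^2)$, independent of $x_t\sim\mathcal N(0,I)$, with $\sigma^2\in\{1,1+T^{-1/2}\}$. Then $\rho^2=\sigma^2+\|\hat\beta\|^2$, so on every sample the two targets differ by $T^{-1/2}$. The Kullback–Leibler divergence of the second sample law from the first is at most $1/4$. By Pinsker's inequality their total variation distance is below $1/2$. The two error probabilities therefore sum to at least $1/2$. ∎
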